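\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\HH{{\mathbb H}}
\newcommand\RR{{\rm R}}
\newcommand\cH{{\mathcal H}}
\newcommand\cT{{\mathcal T}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Short proofs of systole and inradius rigidity]{Short proofs of systole and inradius rigidity for cusped hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

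\keywords{Hyperbolic $3$-manifolds, systole, inradius, maximal cusps, rigidity}

\begin{abstract}
We give short proofs of two theorems of Sabourau on cusped hyperbolic $3$-manifolds.

The first is the sharp systole--volume inequality in the orientable case, with the figure-eight knot complement and its sister as the first two extremal manifolds. We deduce it from a lattice point estimate for traces, which replaces the waist size theorems and the systole computations on census manifolds used in the original proof.

The second states that the Gieseking manifold is the only cusped hyperbolic $3$-manifold of least inradius. We obtain it from a first variation argument at a single point.
\end{abstract}

\maketitle

\section{Introduction}

A maximal cusp carries a good deal of information about the hyperbolic $3$-manifold~$M$ containing it. We use it here to control the \emph{systole} $\sys(M)$, which is the least length of a closed geodesic, and the \emph{inradius} $\RR(M)$, which is the maximum of the injectivity radius. Throughout, \emph{cusped} means connected, complete, noncompact and of finite volume, and $V=1.01494\ldots$ denotes the volume of the regular ideal tetrahedron.

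\medskip

Gendulphe~\cite{gen} showed that the Gieseking manifold maximizes the ratio $\cosh(\frac12\sys)/\vol$ among cusped hyperbolic $3$-manifolds. This manifold is nonorientable. The orientable case was settled by Sabourau~\cite[Theorem~1.1]{sab}, whose result is the first one we reprove.

\begin{theorem}\label{theo:sys}
Every orientable cusped hyperbolic $3$-manifold~$M$ satisfies
\[
\cosh\left(\tfrac12\sys(M)\right)\leq\frac{1+\sqrt{13}}{8V}\vol(M),
\]
and the figure-eight knot complement is the only equality case. All the other ones satisfy
\[
\cosh\left(\tfrac12\sys(M)\right)\leq\frac{\sqrt3+\sqrt7}{8V}\vol(M),
\]
and the sister of the figure-eight knot complement is the only equality case. Apart from these two manifolds,
\[
\cosh\left(\tfrac12\sys(M)\right)<0.52\,\vol(M).
\]
\end{theorem}

The first two constants are $0.56721\ldots$ and $0.53916\ldots$ The last one is slightly smaller than the constant $0.52086$ of~\cite[Theorem~4.7]{sab}.

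\medskip

The proof in~\cite{sab} distinguishes cases according to the types of three isometries and the number of cusps. It calls on the two waist size theorems of Adams~\cite{waist,waist2}, on the list of cusped manifolds of volume at most~$3.07$ from~\cite{GHMTY}, and on computer calculations of their systoles. We replace all of this with the elementary inequality
\[
\cosh\left(\tfrac12\sys(M)\right)\leq\max\left\{\tfrac43,\tfrac{3}{10}A\right\},
\]
where $A$ is the area of the boundary of any maximal cusp. The theorem then follows from two standard volume bounds, both of which are also used in~\cite{sab}; see Section~\ref{sec:quoted}.

The isometries we use are not new. Products of two parabolics go back to Adams and Reid~\cite{AR}, and the isometries carrying a horoball to a tangent one appear in~\cite{gen}, \cite{LL} and~\cite{sab}. Our contribution is to use the two families together, in the Euclidean norm whose unit ball is the ellipse of forbidden traces.

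\medskip

We next consider the inradius. The inequality below is due to Gendulphe~\cite{gen}, who checked that the Gieseking manifold attains it and asked whether any other manifold does. Sabourau~\cite[Theorem~1.6]{sab} showed that none does.

\begin{theorem}\label{theo:inradius}
The inradius of a cusped hyperbolic $3$-manifold~$M$, orientable or not, satisfies
\[
\cosh\RR(M)\geq\frac{\sqrt5}{2}.
\]
Equality holds for the Gieseking manifold and for no other.
\end{theorem}

The uniqueness statement takes up the longest section of~\cite{sab}. There, Adams' waist size theorem is extended to nonorientable manifolds, and large balls are located in a succession of cusp diagrams. Our proof never leaves a neighborhood of one point. In the equality case, a self-tangency point of a maximal cusp maximizes the injectivity radius. Hence it is the base point of at least four shortest loops, whose length gradients are in general position if there are exactly four. These loops come from triples of pairwise tangent horoballs, and at most six such triples contain a given pair. Counting leaves two possibilities. In one of them, three of the four gradients are coplanar. In the other, $M$ consists of a single regular ideal tetrahedron.

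The first order condition at a maximum is Voronoi's classical method; see~\cite{schmutz}, \cite{bavard}, \cite{deblois} and~\cite{gen2} for systoles and injectivity radii of surfaces. Triples of horoballs are a basic tool in~\cite{CM} and~\cite{GMM}.

\medskip

No result of~\cite{sab} is used in our proofs. We do not revisit its other theorems, which concern closed manifolds, upper bounds on the inradius, and waist size.

\section{Preliminaries}

We work in the upper half-space $\HH^3=\C\times\R_{>0}$, where the distance between $p=(z,t)$ and $p'=(z',t')$ is given by
\begin{equation}\label{eq:dist}
\cosh d(p,p')=1+\frac{|p-p'|^2}{2tt'}.
\end{equation}
Let $M=\HH^3/\Gamma$ be a cusped hyperbolic $3$-manifold. The group~$\Gamma$ acts freely, and may contain orientation-reversing isometries.

\subsection{Maximal cusps}
Enlarge one cusp of~$M$ until it touches itself. It lifts to a $\Gamma$-orbit~$\cH$ of horoballs with disjoint interiors, some of which are tangent.

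Put $H_\infty=\{t\geq1\}$. The horoballs tangent to~$H_\infty$ are the horoballs~$H_\zeta$ of Euclidean diameter~$1$ centered at the points $\zeta\in\C$. Two of them, $H_\zeta$ and~$H_{\zeta'}$, have disjoint interiors when $|\zeta-\zeta'|\geq1$, and are tangent when $|\zeta-\zeta'|=1$. We normalize so that $H_\infty$ and~$H_0$ belong to~$\cH$. They touch at $p_0=(0,1)$.

The stabilizer~$\Gamma_\infty$ of~$H_\infty$ acts freely on the Euclidean plane $\partial H_\infty\simeq\C$. The quotient is a torus or a Klein bottle, whose area we denote by~$A$. A nontrivial translation in~$\Gamma_\infty$ moves~$H_0$ to another horoball of~$\cH$, so its length is at least~$1$.

\begin{lemma}\label{lem:glide}
Assume that $\Gamma_\infty$ contains no translation of length~$1$. Then there is a number~$L$ with the following property. If $\sigma\in\Gamma_\infty$ moves some point of~$\partial H_\infty$ by Euclidean distance exactly~$1$, then $\sigma^2$ is a translation of length~$L$.
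\end{lemma}

\begin{proof}
Suppose that such an element~$\sigma$ exists. It is not a translation, so $\Gamma_\infty$ is a Klein bottle group. In suitable coordinates, it is generated by $z\mapsto\bar z+a$ and $z\mapsto z+ib$ with $a,b>0$. Thus $\sigma$ is a glide reflection which shifts its axis by~$ka$ for some odd $k\geq1$, and $ka\leq1$. The translation $z\mapsto z+2a$ lies in~$\Gamma_\infty$, so $2a\geq1$. Hence $k=1$, and we can take $L=2a$.
\end{proof}

\subsection{Tangency points and displacement functions}
The next two lemmas are immediate in the hyperboloid model. Equip $\R^4$ with a bilinear form $u\cdot v$ of signature $(+,-,-,-)$, so that $\cosh d(p,p')=p\cdot p'$. As in~\cite{EP}, every horoball can be written $\{p\mid p\cdot u\leq1\}$ for a unique future null vector~$u$. Two horoballs $u$ and~$v$ have disjoint interiors when $u\cdot v\geq2$. They are tangent when $u\cdot v=2$, and in this case they touch at $\frac12(u+v)$.

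\begin{lemma}\label{lem:tangency}
\mbox{ }
\begin{enumerate}
\item A finite subset of~$\cH$ with at least two elements has trivial stabilizer in~$\Gamma$.
\item Let $P\neq P'$ be two pairs of tangent horoballs of~$\cH$, touching at $p$ and~$p'$. Then $\cosh d(p,p')\geq\frac32$. Equality holds exactly when $P\cup P'$ consists of three pairwise tangent horoballs.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer in (1) fixes the sum of the corresponding null vectors. This sum is timelike, so the stabilizer fixes a point of~$\HH^3$.

For (2), write $P=\{u,v\}$ and $P'=\{u',v'\}$. Then $p\cdot p'=\frac14(u+v)\cdot(u'+v')$. This is at least~$2$ if the four horoballs are distinct. If $u=u'$, it equals $1+\frac14\,v\cdot v'$.
\end{proof}

For $\gamma\in\Gamma\setminus\{\id\}$, set $f_\gamma(p)=\cosh d(p,\gamma p)$. Note that $f_\gamma=f_{\gamma^{-1}}$. Viewing the injectivity radius as a function on~$\HH^3$, we have
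\[
\cosh(2\inj(p))=\min_{\gamma\neq\id}f_\gamma(p).
\]
In particular, $\cosh\inj(p)=\frac{\sqrt5}{2}$ means that this minimum equals~$\frac32$.

\begin{lemma}\label{lem:convex}
The function $f_\gamma$ is convex along every geodesic. It is strictly convex unless $\gamma$ is loxodromic and the geodesic is its axis.
\end{lemma}

\begin{proof}
Write the geodesic as $c(r)=e^ru+e^{-r}v$, with $u$ and~$v$ null. Then
\[
f_\gamma(c(r))=(u\cdot\gamma u)\,e^{2r}+(v\cdot\gamma v)\,e^{-2r}+\text{constant}.
\]
The two coefficients are nonnegative. They both vanish only if $\gamma$ fixes both ends of~$c$.
\end{proof}

\subsection{Results quoted from the literature}\label{sec:quoted}
The first three statements are used only for Theorem~\ref{theo:sys}. The last one serves only to identify the extremal manifold in Theorem~\ref{theo:inradius}.

\begin{enumerate}
\item[(a)] \emph{Cusp density} (B\"or\"oczky~\cite{boro}, Meyerhoff~\cite{meyerhoff}). If $M$ is orientable, then $\vol(M)\geq\frac{V}{\sqrt3}A$.
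\item[(b)] \emph{Volume gap.} If $M$ is orientable and is neither the figure-eight knot complement nor its sister, then $\vol(M)>2.568$. For one cusp, see \cite[Corollary~1.2]{GMM} and~\cite{milley}; the next volume is $2.56897\ldots$ With two cusps the volume exceeds~$3.66$ by~\cite{agol}, and with more it is at least~$3V$ by~\cite{adams_cusps}.
\item[(c)] \emph{The two extremal manifolds} (see~\cite[\S8.3]{GR}). The figure-eight knot complement and its sister have volume~$2V$. For them, $\cosh(\frac12\sys)$ equals $\frac{1+\sqrt{13}}{4}$ and $\frac{\sqrt3+\sqrt7}{4}$, respectively.
\item[(d)] \emph{Minimal volume} (Adams~\cite{adams_min}). The only cusped hyperbolic $3$-manifold of volume at most~$V$ is the Gieseking manifold.
\end{enumerate}

\begin{remark}
The one-cusped case of~(b) is computer-assisted, as is the longer list from~\cite{GHMTY} used in~\cite{sab}. Theorem~\ref{theo:sys} itself implies that $\vol(M)>1.85$, so every proof has to involve a substantial volume bound.
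\end{remark}

\section{Systole of orientable cusped hyperbolic $3$-manifolds}

This section is devoted to Theorem~\ref{theo:sys}. We assume that $M$ is orientable and write
\[
x=\cosh\left(\tfrac12\sys(M)\right),\qquad y=\sinh\left(\tfrac12\sys(M)\right).
\]
The group~$\Gamma_\infty$ consists of the translations $\tau_\lambda\colon z\mapsto z+\lambda$, where $\lambda$ runs over a lattice $\Lambda\subset\C$ of covolume~$A$.

\subsection{Traces}
Let $\cT=-\cT$ be the set of traces of the matrices in ${\rm SL}(2,\C)$ representing elements of~$\Gamma$. A trace $w\neq\pm2$ comes from a loxodromic element. If $\ell+i\theta$ is its complex length, then $w=\pm2\cosh\frac{\ell+i\theta}{2}$, and therefore
\[
|w-2|+|w+2|=4\cosh\tfrac\ell2\geq4x.
\]
Hence $\pm2$ are the only traces in the open ellipse
\[
E=\left\{u+iv\ \Big|\ \frac{u^2}{4x^2}+\frac{v^2}{4y^2}<1\right\}.
\]

Take $\gamma\in\Gamma$ with $\gamma H_0=H_\infty$. Since $H_0$ has diameter~$1$, the lower left entry of~$\gamma$ has modulus~$1$. After conjugating~$\Gamma$ by a rotation about the geodesic~$(0,\infty)$, we have
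\[
\gamma=\begin{pmatrix}z_0&-1\\1&0\end{pmatrix}
\quad\text{and}\quad
\gamma^{-1}\tau_\lambda\gamma=\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix}
\]
for some $z_0\in\C$. Taking the traces of $\tau_\lambda\gamma$ and $\tau_\lambda^{\mp1}\gamma^{-1}\tau_\lambda\gamma$, we find
\begin{equation}\label{eq:traces}
z_0+\lambda\in\cT\quad\text{and}\quad2\pm\lambda^2\in\cT\qquad\text{for all }\lambda\in\Lambda.
\end{equation}

\begin{lemma}\label{lem:rectangle}
Let $w\neq0$ be such that $2+w$ and $2-w$ both lie in~$\cT$. Then
\[
|\re w|\geq4\quad\text{or}\quad|\im w|\geq\frac{2y^2}{x}.
\]
\end{lemma}

\begin{proof}
Suppose not. Changing the sign of~$w$, we may assume that $-4<\re w\leq0$. Then $2+w=u+iv$ is a trace different from~$\pm2$, with $|u|\leq2$ and $|v|<2y^2/x$. It lies in~$E$, since
\[
\frac{u^2}{4x^2}+\frac{v^2}{4y^2}<\frac{1}{x^2}+\frac{y^2}{x^2}=1.
\]
This is a contradiction.
\end{proof}

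\subsection{Systole and cusp area}

\begin{proposition}\label{prop:area}
We have $x\leq\max\left\{\frac43,\frac3{10}A\right\}$.
\end{proposition}

\begin{proof}
Assume that $x\geq\frac43$, so that $y\geq\frac{\sqrt7}{3}$ and $\frac{y^2}{x^2}\geq\frac7{16}$. We must show that $A\geq\frac{10}{3}x$.

\medskip

\emph{Case 1: the coset $z_0+\Lambda$ contains $2$ or $-2$.}
Then $2+\Lambda\subset\cT$ by~\eqref{eq:traces} and the symmetry of~$\cT$. By Lemma~\ref{lem:rectangle}, the open rectangle $\{|\re w|<4,\ |\im w|<2y^2/x\}$ contains no nonzero point of~$\Lambda$. Its area is $32y^2/x$, so Minkowski's convex body theorem gives
\[
A\geq\frac{8y^2}{x}\geq\frac72\,x.
\]

\emph{Case 2: the coset $z_0+\Lambda$ contains neither.}
Then it is disjoint from~$E$. The linear map $\varphi(u+iv)=\frac{u}{2x}+i\frac{v}{2y}$ sends~$E$ to the unit disk. Let $\varphi(\lambda)$ be a shortest nonzero vector of~$\varphi(\Lambda)$, and let $s$ be its length. The lattice~$\varphi(\Lambda)$ is a union of rows parallel to~$\varphi(\lambda)$. If $h$ is the distance between consecutive rows, then
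\[
sh=\frac{A}{4xy},\qquad h\geq\frac{\sqrt3}{2}s,\qquad s^2+h^2\geq4.
\]
The second relation is Hermite's inequality. For the third, choose first a nearest row and then a nearest point in it: every point of the plane is within $\frac12\sqrt{s^2+h^2}$ of~$\varphi(\Lambda)$. On the other hand, $-\varphi(z_0)$ is at distance at least~$1$ from~$\varphi(\Lambda)$.

To bound $s$ from below, write $\lambda=u+iv$, so that $s^2=\frac{u^2}{4x^2}+\frac{v^2}{4y^2}$. By~\eqref{eq:traces}, Lemma~\ref{lem:rectangle} applies to $w=\lambda^2$. If $|\re\lambda^2|\geq4$, then $s^2\geq\frac{|\lambda|^2}{4x^2}\geq\frac1{x^2}$. Otherwise $2|uv|\geq\frac{2y^2}{x}$, and $s^2\geq\frac{2|uv|}{4xy}\geq\frac{y}{2x^2}$. In both situations,
\[
s^2\geq m:=\frac{\min\{y,2\}}{2x^2}.
\]
Note that $m\leq\frac14$, because $2y\leq1+y^2=x^2$.

If $s^2\leq2$, then $s^2h^2\geq s^2(4-s^2)\geq m(4-m)\geq\frac{15}{4}m$. If $s^2>2$, then $s^2h^2\geq\frac34s^4>3>\frac{15}4m$. Consequently,
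\[
\frac{A^2}{x^2}=16y^2s^2h^2\geq30\,\frac{y^2}{x^2}\min\{y,2\}\geq\frac{35\sqrt7}{8}>11.5>\left(\frac{10}{3}\right)^2.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:sys}]
Suppose that $M$ is neither the figure-eight knot complement nor its sister. By (b) and~(a),
\[
\frac43<0.52\times2.568<0.52\,\vol(M)
\quad\text{and}\quad
\frac{3}{10}A\leq\frac{3\sqrt3}{10V}\vol(M)<0.52\,\vol(M).
\]
Proposition~\ref{prop:area} gives $x<0.52\,\vol(M)$. By~(c), the ratio $x/\vol(M)$ equals $\frac{1+\sqrt{13}}{8V}$ for the figure-eight knot complement and $\frac{\sqrt3+\sqrt7}{8V}$ for its sister. Since $0.52<\frac{\sqrt3+\sqrt7}{8V}<\frac{1+\sqrt{13}}{8V}$, all the assertions follow.
\end{proof}

\section{Inradius rigidity}

We now drop the orientability assumption. Lemma~\ref{lem:tangency} shows that $f_\gamma(p_0)\geq\frac32$ for all $\gamma\neq\id$. This is Gendulphe's bound
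\begin{equation}\label{eq:lower}
\cosh\inj(p_0)\geq\frac{\sqrt5}{2}.
\end{equation}
We prove the following local form of the rigidity statement.

\begin{theorem}\label{theo:local}
If equality holds in~\eqref{eq:lower} and $p_0$ is a local maximum of the injectivity radius, then $M$ is the Gieseking manifold.
\end{theorem}

These two assumptions are in force until the end of Section~\ref{sec:two}. They imply that the finite symmetric set
\[
S=\left\{\gamma\in\Gamma\setminus\{\id\}\ \middle|\ f_\gamma(p_0)=\tfrac32\right\}
\]
is nonempty. We call a pair $\{\gamma,\gamma^{-1}\}\subset S$ a \emph{loop}. Its two elements are distinct, as $\Gamma$ has no torsion.

\subsection{First variation}

\begin{definition}
Let $e=\{H_0,H_\infty\}$. An \emph{edge} is a pair~$\gamma e$ with $\gamma\in\Gamma$. By Lemma~\ref{lem:tangency}, the edge determines~$\gamma$, so it has a well-defined \emph{tail}~$\gamma H_0$ and \emph{head}~$\gamma H_\infty$. A \emph{triangle} is a set of three pairwise tangent horoballs of~$\cH$. Its three sides need not all be edges.
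\end{definition}

By Lemma~\ref{lem:tangency}, an element $\gamma$ lies in~$S$ if and only if $e\cup\gamma e$ is a triangle. This triangle is then $\{H_0,H_\infty,H_\zeta\}$ for some $\zeta=\zeta(\gamma)$ of modulus~$1$. Put $\varepsilon(\gamma)=1$ if $\gamma e=\{H_\infty,H_\zeta\}$ and $\varepsilon(\gamma)=-1$ if $\gamma e=\{H_0,H_\zeta\}$.

Let $\iota$ be the inversion in the unit hemisphere. It fixes~$p_0$, exchanges $H_0$ and~$H_\infty$, and preserves~$H_\zeta$ when $|\zeta|=1$. Thus $\gamma p_0$ equals $(\zeta,1)$ or~$\iota(\zeta,1)$, according as $\varepsilon(\gamma)$ is $1$ or~$-1$. The geodesic from $p_0$ to~$(\zeta,1)$ is an arc of a circle centered at~$(\zeta/2,0)$. It follows that the unit vector at~$p_0$ pointing to~$\gamma p_0$ is
\[
\tfrac1{\sqrt5}\big(2\zeta(\gamma),\varepsilon(\gamma)\big)\in\C\times\R.
\]
By the first variation formula, the gradient of $p\mapsto d(p,\gamma p)$ at~$p_0$ is minus the sum of the unit vectors pointing to $\gamma p_0$ and~$\gamma^{-1}p_0$. Hence the gradient of~$f_\gamma$ at~$p_0$ is a negative multiple of
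\begin{equation}\label{eq:g}
g_\gamma=\left(\zeta(\gamma)+\zeta(\gamma^{-1}),\ \frac{\varepsilon(\gamma)+\varepsilon(\gamma^{-1})}{2}\right).
\end{equation}
This vector depends only on the loop $\{\gamma,\gamma^{-1}\}$.

\begin{lemma}\label{lem:span}
If any one loop is discarded, the vectors~$g_\gamma$ of the remaining loops still span $\C\times\R$. In particular, there are at least four loops. If there are exactly four, any three of their vectors are linearly independent.
\end{lemma}

\begin{proof}
Suppose that a unit vector~$\xi$ is orthogonal to the vectors of all loops except possibly one. After replacing $\xi$ with~$-\xi$ if needed, every~$f_\gamma$ with $\gamma\in S$ has nonnegative derivative in the direction~$\xi$. Let $c$ be the geodesic with initial velocity~$\xi$.

Choose an open neighborhood~$U$ of~$p_0$ on which $\min_\gamma f_\gamma\leq\frac32$, and on which $f_\gamma>\frac32$ for all nontrivial $\gamma\notin S$. Fix $r>0$ with $c(r)\in U$. For $\gamma\in S$, Lemma~\ref{lem:convex} shows that either $f_\gamma(c(r))>\frac32$ or $c$ is the axis of~$\gamma$. In the latter case, $f_\gamma>\frac32$ everywhere off~$c$, since a loxodromic isometry attains its least displacement only on its axis. So at a point of~$U$ close to~$c(r)$ and not on~$c$, all the functions~$f_\gamma$ exceed~$\frac32$. This contradicts the choice of~$U$.
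\end{proof}

\subsection{Counting triangles}
The triangles containing~$e$ correspond to points~$\zeta$ of the unit circle at mutual distances at least~$1$. There are at most six of them.

Let $T$ be a triangle with exactly $n\geq1$ edges $e_i=\gamma_ie$ among its sides. The triangles of its orbit containing~$e$ are the $T_i=\gamma_i^{-1}T$, and they are distinct by Lemma~\ref{lem:tangency}. The elements $\gamma\in S$ with $e\cup\gamma e=T_i$ are the $\gamma_i^{-1}\gamma_j$ with $j\neq i$. Therefore, the orbit of~$T$ accounts for $n$ of the triangles containing~$e$, and for $\binom n2$ loops.

Summing over these orbits and using Lemma~\ref{lem:span}, we obtain
\[
\sum n\leq6\qquad\text{and}\qquad\sum\binom n2\geq4,
\]
where each~$n$ is $1$, $2$ or~$3$. If all $n$ were at most~$2$, there would be at most three loops. So some orbit has $n=3$, and another one has $n\geq2$. This leaves two configurations.
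\begin{enumerate}
\item[(I)] One orbit has $n=3$, one has $n=2$, and there are exactly four loops.
\item[(II)] Six triangles contain~$e$, and all their sides are edges.
\end{enumerate}

\subsection{The two configurations}\label{sec:two}

\begin{proposition}\label{prop:I}
Configuration~{\rm(I)} does not occur.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:span}, it is enough to find three loops whose vectors are linearly dependent.

Suppose first that $\Gamma_\infty$ contains a translation~$\rho$ of length~$1$. Then $\rho^{\pm1}p_0=(\pm\zeta,1)$ with $|\zeta|=1$, so $\rho\in S$ and $g_\rho=(0,1)$. Some conjugate $\rho'\in\Gamma$ of~$\rho$ preserves~$H_0$ and acts on~$\partial H_0$ as a translation of length~$1$. Then $\rho'^{\pm1}p_0=\iota(\pm\zeta',1)$ with $|\zeta'|=1$, so $\rho'\in S$ and $g_{\rho'}=(0,-1)$. Two distinct loops have parallel vectors, and we are done.

From now on, assume that there is no such translation. Let $T$ be a triangle with three edges $e_i=\gamma_ie$, and write $T_i=\{H_0,H_\infty,H_{\zeta_i}\}$. The points $\zeta_1,\zeta_2,\zeta_3$ are distinct. For $\gamma=\gamma_i^{-1}\gamma_j$, we have $\zeta(\gamma)=\zeta_i$, and $\varepsilon(\gamma)=1$ exactly when the head of~$e_i$ belongs to~$e_j$. By~\eqref{eq:g}, the three loops coming from~$T$ have vectors
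\[
g_{ij}=(\zeta_i+\zeta_j,\ \varepsilon_{ij}),
\]
where $\varepsilon_{ij}$ is $1$ if $e_i$ and~$e_j$ have the same head, $-1$ if they have the same tail, and $0$ otherwise.

If the edges of~$T$ form an oriented cycle, these three vectors are horizontal, hence dependent. If not, number the edges so that $e_1,e_2$ have the same tail and $e_2,e_3$ have the same head. Then
\[
g_{12}=(\zeta_1+\zeta_2,-1),\qquad g_{23}=(\zeta_2+\zeta_3,1),\qquad g_{13}=(\zeta_1+\zeta_3,0).
\]

The element $\sigma=\gamma_2^{-1}\gamma_3$ preserves~$H_\infty$, and
\[
\sigma p_0=(\zeta_2,1),\qquad\sigma^{-1}p_0=(\zeta_3,1).
\]
Lemma~\ref{lem:glide} gives $|\zeta_2-\zeta_3|=L$. In the same way, $\tau=\gamma_2^{-1}\gamma_1$ preserves~$H_0$, and
\[
\tau p_0=\iota(\zeta_2,1),\qquad\tau^{-1}p_0=\iota(\zeta_1,1).
\]
Since $H_0$ lies in the orbit of~$H_\infty$, Lemma~\ref{lem:glide} also applies to the action of~$\tau$ on~$\partial H_0$. It gives $|\zeta_2-\zeta_1|=L$.

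Thus $\zeta_1$ and~$\zeta_3$ are two distinct points of the unit circle at the same distance from~$\zeta_2$. They are symmetric about the line~$\R\zeta_2$, so $\zeta_1+\zeta_3\in\R\zeta_2$. Both $g_{12}+g_{23}$ and~$g_{13}$ then lie on the line $\R\zeta_2\times\{0\}$, and the three vectors are dependent.
\end{proof}

\begin{proposition}\label{prop:II}
In configuration~{\rm(II)}, we have $\vol(M)\leq V$.
\end{proposition}

\begin{proof}
Define a \emph{cell} to be the ideal tetrahedron spanned by the centers of four pairwise tangent horoballs of~$\cH$, two of which form an edge. The six points~$\zeta$ given by the triangles containing~$e$ are the vertices of a regular hexagon. So exactly six cells contain~$e$. They are regular, and they fit together around the geodesic~$(0,\infty)$. The same holds around every edge.

Every triangle with one edge has three edges, so all six sides of a cell are edges. Hence the mirror image of a cell in any of its faces is again a cell. The iterated reflections of a regular ideal tetrahedron tile~$\HH^3$, so the cells cover~$\HH^3$.

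Let $\Delta$ be a cell with edges $\gamma_1e,\dots,\gamma_6e$. The cells $\gamma_i^{-1}\Delta$ contain~$e$ and are distinct by Lemma~\ref{lem:tangency}. They are therefore all the cells containing~$e$. It follows that $\Gamma$ is transitive on cells, and that $\Delta$ projects onto~$M$.
\end{proof}

Propositions~\ref{prop:I} and~\ref{prop:II}, together with~(d), prove Theorem~\ref{theo:local}.

\subsection{Inradius of the Gieseking manifold}
The following bound is due to Gendulphe~\cite[\S3.2]{gen}, who also argues by convexity. We include a brief proof.

\begin{proposition}\label{prop:gieseking}
The Gieseking manifold satisfies $\cosh\RR(M)\leq\frac{\sqrt5}{2}$.
\end{proposition}

\begin{proof}
This manifold is obtained from a regular ideal tetrahedron~$\Delta$ with vertices $v_0,\dots,v_3$ by the face pairings
\[
\alpha\colon(v_0,v_1,v_2)\mapsto(v_0,v_2,v_3),\qquad
\beta\colon(v_0,v_1,v_3)\mapsto(v_1,v_2,v_3).
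\]
Let $B_0,\dots,B_3$ be the pairwise tangent horoballs centered at the vertices, and let $m_{ij}$ be the point where $B_i$ touches~$B_j$. Three ideal points carry only one triple of pairwise tangent horoballs, so the face pairings respect the~$B_i$ and the~$m_{ij}$. In the Klein model centered at the center of~$\Delta$, the points~$m_{ij}$ are the midpoints of the sides of a Euclidean regular tetrahedron. Thus $\Delta$ is the union of the octahedron that they span and of four corners, each contained in one of the~$B_i$. We show that $\min_\gamma f_\gamma\leq\frac32$ on each piece.

Normalize so that $B_0=H_\infty$. Then $\alpha^2$ is an orientation-preserving element of~$\Gamma_\infty$ taking $m_{01}$ to~$m_{03}$, that is, a translation of length~$1$. By~\eqref{eq:dist}, we have $f_{\alpha^2}\leq\frac32$ on~$B_0$. Since the~$B_i$ all lie in one orbit, this takes care of the corners.

The isometry~$\alpha$ sends $m_{01},m_{02},m_{12}$ to $m_{02},m_{03},m_{23}$. By Lemma~\ref{lem:tangency} and the identity $f_\alpha\circ\alpha=f_\alpha$, we have $f_\alpha=\frac32$ at all the points~$m_{ij}$ other than~$m_{13}$. Likewise, $f_\beta=\frac32$ at all of them other than~$m_{02}$. By Lemma~\ref{lem:convex}, the bounds $f_\alpha\leq\frac32$ and $f_\beta\leq\frac32$ hold on the respective convex hulls. These are two square pyramids whose union is the octahedron.
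\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:inradius}]
The inequality follows from~\eqref{eq:lower}. If it is an equality, then so is~\eqref{eq:lower}, and $p_0$ is a maximum of the injectivity radius. By Theorem~\ref{theo:local}, $M$ is the Gieseking manifold. The converse follows from Proposition~\ref{prop:gieseking}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adams_min} C.~Adams, \emph{The noncompact hyperbolic $3$-manifold of minimal volume}, Proc. Amer. Math. Soc. 100 (1987), 601--606.

\bibitem{adams_cusps} C.~Adams, \emph{Volumes of $N$-cusped hyperbolic $3$-manifolds}, J. London Math. Soc. (2) 38 (1988), 555--565.

\bibitem{waist} C.~Adams, \emph{Waist size for cusps in hyperbolic $3$-manifolds}, Topology 41 (2002), 257--270.

\bibitem{waist2} C.~Adams, \emph{Waist size for cusps in hyperbolic $3$-manifolds II}, Geom. Dedicata 203 (2019), 53--66.

\bibitem{AR} C.~Adams and A.~Reid, \emph{Systoles of hyperbolic $3$-manifolds}, Math. Proc. Cambridge Philos. Soc. 128 (2000), 103--110.

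\bibitem{agol} I.~Agol, \emph{The minimal volume orientable hyperbolic $2$-cusped $3$-manifolds}, Proc. Amer. Math. Soc. 138 (2010), 3723--3732.

\bibitem{bavard} C.~Bavard, \emph{Systole et invariant d'Hermite}, J. Reine Angew. Math. 482 (1997), 93--120.

\bibitem{boro} K.~B\"or\"oczky, \emph{Packing of spheres in spaces of constant curvature}, Acta Math. Acad. Sci. Hungar. 32 (1978), 243--261.

\bibitem{CM} C.~Cao and R.~Meyerhoff, \emph{The orientable cusped hyperbolic $3$-manifolds of minimum volume}, Invent. Math. 146 (2001), 451--478.

\bibitem{deblois} J.~DeBlois, \emph{The local maxima of maximal injectivity radius among hyperbolic surfaces}, arXiv:1506.08080.

\bibitem{EP} D.~Epstein and R.~Penner, \emph{Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem{GHMTY} D.~Gabai, R.~Haraway, R.~Meyerhoff, N.~Thurston and A.~Yarmola, \emph{Hyperbolic $3$-manifolds of low cusp volume}, arXiv:2109.14570.

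\bibitem{GMM} D.~Gabai, R.~Meyerhoff and P.~Milley, \emph{Minimum volume cusped hyperbolic three-manifolds}, J. Amer. Math. Soc. 22 (2009), 1157--1215.

\bibitem{GR} S.~Garoufalidis and A.~Reid, \emph{Constructing $1$-cusped isospectral non-isometric hyperbolic $3$-manifolds}, J. Topol. Anal. 10 (2018), 1--25; arXiv:1509.05309.

\bibitem{gen} M.~Gendulphe, \emph{Systole et rayon interne des vari\'et\'es hyperboliques non compactes}, Geom. Topol. 19 (2015), 2039--2080; arXiv:1107.5975.

\bibitem{gen2} M.~Gendulphe, \emph{The injectivity radius of hyperbolic surfaces and some Morse functions over moduli spaces}, arXiv:1510.02581.

\bibitem{LL} G.~Lakeland and C.~Leininger, \emph{Systoles and Dehn surgery for hyperbolic $3$-manifolds}, Algebr. Geom. Topol. 14 (2014), 1441--1460.

\bibitem{meyerhoff} R.~Meyerhoff, \emph{Sphere-packing and volume in hyperbolic $3$-space}, Comment. Math. Helv. 61 (1986), 271--278.

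\bibitem{milley} P.~Milley, \emph{Minimum volume hyperbolic $3$-manifolds}, J. Topol. 2 (2009), 181--192.

\bibitem{sab} S.~Sabourau, \emph{Systole, inradius and rigidity of cusped hyperbolic $3$-manifolds}, arXiv:2606.06777.

\bibitem{schmutz} P.~Schmutz, \emph{Riemann surfaces with shortest geodesic of maximal length}, Geom. Funct. Anal. 3 (1993), 564--631.

\end{thebibliography}

\end{document}
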